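\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\Slash#1{\ooalign{\hfil/\hfil\crcr$#1$}}
\newcommand{\bk}{\vec k}
\newcommand{\bq}{\vec q}
\newcommand{\bp}{\vec p}
\newcommand{\bP}{\vec P}
\newcommand{\bX}{\vec X}
\newcommand{\bn}{\vec n}
\newcommand{\bu}{\vec u}
\newcommand{\bxi}{\vec\xi}
\newcommand{\bka}{\vec\kappa}
\begin{document}
\title{Quantum limits on measuring the absolute neutrino mass in pion decay at a finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The probability that the neutrino from a pion decay is detected as a wave packet at a finite time $T$ is evaluated from the lowest-order amplitude, with no expansion in the packet size or around the light cone. The term proportional to $m_\nu^{-2}$ from which Ishikawa and Tobita extracted a mass near $0.09$ eV is absent. For their LSND parameters, the part of the probability that escapes helicity suppression is below $10^{-13}$. We then determine how the detection does depend on the absolute mass. For three flavors and any pion state, packet shape and detector geometry, the distance between the event distributions for two masses is bounded by a term proportional to the packet size, whose coefficient is optimal, and by small time-of-flight, oscillation, spin and off-shell terms. The frequency $m_\nu^2/2E_\nu$ becomes visible when the detector is coherent over the decay length. In that regime the largest Fisher information is obtained in closed form for every $T$, and measuring the neutrino momentum alone gives at least half of the quantum limit for both daughters. For $N$ pions at rest the best error on $m_\nu^2$ from the neutrino alone is $1.07\ \mathrm{eV}^2/\sqrt N$.
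\end{abstract}

\section{Neutrino interference and the absolute mass}

When a daughter particle is observed at a time $T$ shorter than the life-time $\tau$ of its parent, the probability is not exactly linear in $T$. It may be written as
\begin{equation}
P=\Gamma_0T+P^{(d)},
\end{equation}
where $\Gamma_0$ is the rate given by the golden rule. Ishikawa and Tobita \cite{IT,IT2} studied $P^{(d)}$ for a neutrino of mass $m$ that is produced in pion decay and detected as a wave packet of squared size $\sigma$. They argued that it is governed by the slow frequency
\begin{equation}
\omega_\nu=\frac{m^2}{2E_\nu},
\end{equation}
that it tends to a constant proportional to $\sigma/m^2$, and that it raises the fraction of electron neutrinos from $10^{-4}$ to as much as $0.2$. A comparison with LSND \cite{LSND} then gave $0.098\pm0.022$ eV or $0.083\pm0.026$ eV for the heaviest mass, depending on the ordering.

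Terms that arise at the ends of a finite time interval go back to Stueckelberg \cite{Stueckelberg}; see also Ref.~\cite{MT}. Ishikawa and Oda \cite{IO} identified the proposed correction with such terms, using Gaussian packets and a saddle-point approximation, and left its physical significance open. The analysis was extended to scattering in Ref.~\cite{INO}. Recent finite-time calculations treat a scalar decay in $1+1$ dimensions \cite{Kading} and the chiral states in the decay of a pion at rest \cite{BJS}. The absolute mass in oscillation probabilities is studied in Ref.~\cite{Alves}, and quantum estimation theory has been applied to the oscillation parameters \cite{QET}. We know of no work that bounds the information on the absolute mass available at a finite $T$, or finds its maximum.

We do both, starting from the amplitude of Ref.~\cite{IT}. There are three results.
\begin{enumerate}
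\item The probability summed over the detection point is given exactly by Eqs.~(\ref{spectrum}) and (\ref{rho})--(\ref{rho2}). It obeys the explicit bounds (\ref{eps}) and (\ref{electron}), which exclude the correction of Ref.~\cite{IT}.
\item The full distribution of position, momentum and flavor depends on the absolute mass by no more than Eq.~(\ref{main}). This holds for packets of any shape, and the coefficient of the packet size cannot be lowered.
\item For a narrow line, the largest information on $m^2$ is given by Eqs.~(\ref{Fnu}) and (\ref{Fboth}), and both values are attained.
\end{enumerate}
The absolute mass can therefore be read, in principle, from the neutrino at $T\lesssim\tau$, and $\omega_\nu\tau$ is the relevant parameter, as Ref.~\cite{IT} proposed. The observable, however, is the position of a narrow line and not an excess of events, and a nucleus is far too small to resolve it.

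\section{Wave function of the daughters and its detection}

We set $\hbar=c=1$. The masses of the pion, charged lepton and neutrino are $M$, $\mu$ and $m$. Their momenta are $\bp$, $\bq$ and $\bk$, and their energies are $E_p$, $E_q$ and $E_k$. The coupling is $g=G_F|V_{ud}|f_\pi$ with $f_\pi\simeq130$ MeV, so that $g^2\simeq2.18\times10^{-18}\ \mathrm{MeV}^{-2}$. For $m=0$,
\begin{equation}
\Gamma_0=\frac{g^2M^2\mu^2}{8\pi E_p}\Bigl(1-\frac{\mu^2}{M^2}\Bigr)^2 .
\end{equation}

\subsection{Wave function}

At $t=0$ the pion has a normalized wave function $\varphi(\bp\,)$. As in Ref.~\cite{IT}, we work to first order in the $V-A$ interaction and include the life-time by an exponential damping \cite{WW}. The width $\Gamma\ge0$ may depend on $\bp$. It is held at its measured value when $m$ is varied, and $\Gamma=0$ gives strict perturbation theory. All statements below refer to this approximation.

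The daughters at the time $T$ have the wave function
\begin{align}
\psi_s(\bk,\bq\,)&=-i\,\varphi(\bp\,)\,e^{-iE_pT}A_s(\bk,\bq\,)\,G(\Omega),
\qquad \bp=\bk+\bq, \label{psi}\\
A_s&=\frac{g\,(\Slash{k}+m)\,\Slash{p}\,(1-\gamma_5)\,v_s(\bq\,)}{\sqrt{32(2\pi)^3E_pE_k^2E_q}},\\
G(\Omega)&=\int_0^Tdt\,e^{-i\Omega(T-t)-\Gamma t/2},\qquad \Omega=E_k+E_q-E_p .
\end{align}
Here $s$ is the spin of the charged lepton, in a basis that is smooth in $\bq$. The neutrino spin is carried by the Dirac index of $A_s$. The usual trace gives
\begin{equation}
\sum_sA_s^\dagger A_s=\frac{g^2B}{16\pi^3E_pE_kE_q},\qquad
B=2(p\cdot k)(p\cdot q)-M^2\,k\cdot q . \label{trace}
\end{equation}
No conservation of energy has been used. The function $|G|^2$ is even. Direct integration and Plancherel's identity give
\begin{equation}
|G|\le\frac2{|\Omega|},\qquad \int|G|^2d\Omega=2\pi T_\Gamma,\qquad
\int|G'|^2d\Omega\le2\pi T^2T_\Gamma, \label{G}
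\end{equation}
where $T_\Gamma=(1-e^{-\Gamma T})/\Gamma$.

With three flavors, the wave function of the flavor $\alpha$ produced with the lepton $l$ is $\sum_iU_{\alpha i}U_{li}^*\psi^i_s$, where $\psi_s^i$ is Eq.~(\ref{psi}) for the mass $m_i$. Unitarity of $U$ gives, for any $c_i$,
\begin{equation}
\sum_\alpha\Bigl|\sum_iU_{\alpha i}U^*_{li}c_i\Bigr|^2=\sum_i|U_{li}|^2|c_i|^2 . \label{unitarity}
\end{equation}

\subsection{Wave packets at a finite $T$}

The neutrino is detected in a packet with central momentum $\bka$ and position $\bX$. The shape $f(\bk)$ is any normalized function, with Fourier transform $\tilde f(\vec x)$, for which
\begin{equation}
\ell^2=\max_{|\vec e\,|=1}\int d^3x\,(\vec e\cdot\vec x)^2|\tilde f|^2,\qquad
\eta=\int d^3k\,|\bk|\,|f|^2
\end{equation}
are finite. The Gaussian $f=(\sigma/\pi)^{3/4}e^{-\sigma\bk^2/2}$ of Ref.~\cite{IT} has $\ell^2=\sigma/2$ and $\eta=2/\sqrt{\pi\sigma}$. The charged lepton is not observed, so the amplitude and the probability are
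\begin{align}
\mathcal M[f,\psi]&=\int d^3k\,f^*(\bk-\bka)\,e^{i\bk\cdot\bX}\psi_s(\bk,\bq\,),\label{amp}\\
dP&=\frac{d^3X\,d^3\kappa}{(2\pi)^3}\sum_s\int d^3q\,|\mathcal M|^2 . \label{prob}
\end{align}
We accept events with $|\bka|\le\kappa_0$, where $\kappa_0$ is finite but arbitrary. Geometry, efficiency and resolution are described by a further, mass-independent, selection or smearing of these events.

Equation (\ref{amp}) is the amplitude of the finite-time S-matrix of Ref.~\cite{IT}, with the integral over the space coordinates of the vertex carried out. That integral converges at each $t$, because the packet is localized, and it sets $\bk+\bq=\bp$. The time integral still runs from $0$ to $T$, so the boundary condition is unchanged. The integrand of Eq.~(\ref{prob}) is non-negative, so the remaining integrations may be done in any order.

Plancherel's identity in $\bX$ gives, for any square-integrable $f$ and $\chi$,
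\begin{align}
\int\frac{d^3X}{(2\pi)^3}|\mathcal M[f,\chi]|^2&=\int d^3k\,|f(\bk-\bka)|^2|\chi(\bk)|^2,\label{planch}\\
\int\frac{d^3X\,d^3\kappa}{(2\pi)^3}|\mathcal M[f,\chi]|^2&=\|f\|^2\|\chi\|^2 .\label{moyal}
\end{align}
This is the familiar completeness of wave packets \cite{IS}. It holds at every $T$.

The idea that a localized detector cannot resolve a small difference of neutrino momenta is due to Kayser \cite{Kayser} and Lipkin \cite{Lipkin}, who used it to explain why different mass eigenstates interfere. Section \ref{sec:mass} turns it into an inequality for a common shift of all the squared masses.

\section{Position-dependent probability}

\subsection{Pion of arbitrary energy}

Consider first one neutrino mass. Equations (\ref{trace}) and (\ref{planch}) give
\begin{equation}
\frac{dP}{d^3\kappa}=\int d^3p\,|\varphi(\bp\,)|^2\int d^3k\,|f(\bk-\bka)|^2\,w(\bk),\qquad
w=\frac{g^2B\,|G(\Omega)|^2}{16\pi^3E_pE_kE_q}, \label{spectrum}
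\end{equation}
with $\bq=\bp-\bk$. The packet only convolves the plane-wave spectrum $w$ with a normalized distribution. It moves events in momentum but creates none. In particular, the total probability has no term proportional to $\sigma$. Since Eq.~(\ref{spectrum}) is an average over $\bp$, it suffices to study a fixed $\bp$.

Let $W=E_k+E_q$ and $s=W^2-\bp^{\,2}$. In the rest frame of the four-vector $(W,\bp\,)$, the daughters have energies $e_k,e_q$ and opposite momenta of length $\beta\sqrt s/2$, where
\begin{equation}
\beta^2=1-\frac{2(\mu^2+m^2)}s+\frac{(\mu^2-m^2)^2}{s^2},\qquad
e_ke_q=\frac{s^2-(\mu^2-m^2)^2}{4s}.
\end{equation}
The phase space is $\int d^3k\,\delta(E_k+E_q-W)/(E_kE_q)=2\pi\beta$, uniformly distributed in the direction $\bn$ of the neutrino in this frame. The pion is not at rest there unless $\Omega=0$ or $\bp=0$. Its squared momentum is
\begin{equation}
p'^2=\frac{(E_pW-\bp^{\,2})^2}{s}-M^2=\frac{\bp^{\,2}\Omega^2}{s}.
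\end{equation}
The average of $B$ over $\bn$ is therefore
\begin{align}
\langle B\rangle&=2\Bigl[(M^2+p'^2)e_ke_q-\frac{p'^2s\beta^2}{12}\Bigr]-M^2\Bigl(e_ke_q+\frac{s\beta^2}4\Bigr)\nonumber\\
&=M^2\Bigl(e_ke_q-\frac{s\beta^2}4\Bigr)+p'^2\Bigl(2e_ke_q-\frac{s\beta^2}6\Bigr).
\end{align}
Hence, for $s\ge(\mu+m)^2$,
\begin{align}
&\int d^3k\,w(\bk)\,\delta(E_k+E_q-W)=\bigl[\rho_1(W)+\Omega^2\rho_2(W)\bigr]|G(\Omega)|^2,\label{rho}\\
&\rho_1=\frac{g^2M^2\beta}{16\pi^2E_p}\Bigl[\mu^2+m^2-\frac{(\mu^2-m^2)^2}{s}\Bigr],\label{rho1}\\
&\rho_2=\frac{g^2\bp^{\,2}\beta}{24\pi^2E_p}\Bigl[1+\frac{\mu^2+m^2}{s}-\frac{2(\mu^2-m^2)^2}{s^2}\Bigr].\label{rho2}
\end{align}
Both densities vanish below threshold. The inequalities $\beta\le1$, $e_ke_q\le s/4$ and $\beta(3-\beta^2)/2\le1$ give
\begin{equation}
0\le\rho_1\le\frac{g^2M^2(\mu^2+m^2)}{16\pi^2E_p},\qquad
0\le\rho_2\le\frac{g^2\bp^{\,2}}{24\pi^2E_p}. \label{rhomax}
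\end{equation}
Thus $\rho_1$ is helicity suppressed at every $W$, and not only at $\Omega=0$. The density $\rho_2$ is not suppressed, but its factor $\Omega^2$ cancels the resonance of $|G|^2$. It is a boundary term that does not grow with $T$.

\subsubsection{States that do not conserve the kinetic energy}

Let $\vec\zeta$ be a random vector with density $|f|^2$. A neutrino of momentum $\bk$ is accepted with probability at most $\Pr(|\vec\zeta\,|\ge|\bk|-\kappa_0)$. Because $W\le2|\bk|+|\bp\,|+\mu+m$, this is at most
\[
\Pr\bigl(2|\vec\zeta\,|+2\kappa_0+|\bp\,|+\mu+m\ge W\bigr).
\]
The integral of the last expression over $W>|\bp\,|$ is
\begin{equation}
\Lambda=2\kappa_0+2\eta+\mu+m .
\end{equation}
By Eqs.~(\ref{G}) and (\ref{rhomax}), the accepted probability due to $\rho_2$ is then at most $g^2\bp^{\,2}\Lambda/(6\pi^2E_p)$. For $\rho_1$ we use $\int_{|\Omega|>\delta}|G|^2d\Omega\le8/\delta$. For every $\delta>0$, all the states with $|\Omega|>\delta$ together contribute at most
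\begin{equation}
\varepsilon(\delta)=\frac{g^2}{2\pi^2E_p}\Bigl[\frac{M^2(\mu^2+m^2)}{\delta}+\frac{\bp^{\,2}\Lambda}{3}\Bigr] \label{eps}
\end{equation}
to the accepted probability. No cutoff has been placed on the momentum of the charged lepton. The bound is independent of $T$ and $\Gamma$, and it stays finite as $m\to0$ or $\sigma\to\infty$. Appendix A shows that the deviation of the whole $\rho_1$ term from the golden rule is also bounded uniformly in $T$ and $m$ for small $m$.

\subsubsection{Persistence of the helicity suppression}

Apply the second relation of Eq.~(\ref{G}) to the whole of $\rho_1$. The accepted probability in the channel of the lepton $l$ satisfies
\begin{equation}
P_l\le\frac{1+m^2/\mu^2}{(1-\mu^2/M^2)^2}\,\Gamma_0T_\Gamma+\frac{g^2\bp^{\,2}\Lambda}{6\pi^2E_p}. \label{electron}
\end{equation}
For the electron and $m\le1$ eV, the prefactor of $\Gamma_0T_\Gamma$ exceeds one by less than $10^{-4}$. Restricting the detector to a finite region can only reduce $P_l$. By Eq.~(\ref{unitarity}), Eqs.~(\ref{eps}) and (\ref{electron}) also hold for the sum over three flavors, with $m$ the largest mass.

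\subsection{Dependence on the absolute mass}\label{sec:mass}

We now keep the position $\bX$ and the flavor, and ask how the whole distribution changes with the mass scale. Write
\begin{equation}
m_i^2=\theta+\Delta_i,\qquad 0\le\Delta_i\le\Delta,\qquad m=\sqrt\theta,
\end{equation}
where $m$ is the lightest mass. The splittings $\Delta_i$ and the matrix $U$ are fixed. Let $\mathcal P_\theta(\bX,\bka,\alpha)$ be the density in Eq.~(\ref{prob}), where $\alpha$ labels any orthonormal basis of the flavor and Dirac indices. Two mass scales are compared by the Hellinger distance
\begin{equation}
d^2=\sum_\alpha\int_{|\bka|\le\kappa_0}\frac{d^3X\,d^3\kappa}{(2\pi)^3}\Bigl(\sqrt{\mathcal P_\theta}-\sqrt{\mathcal P_{\theta'}}\Bigr)^2 .
\end{equation}
We use three standard properties of $d$.
\begin{itemize}
\item It does not increase under selection or smearing. In particular, the probability of any class of events obeys $|\sqrt{P_\theta}-\sqrt{P_{\theta'}}|\le d$.
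\item Its square is subadditive when the two densities are split into sums. The muon and electron channels, and the components of a mixed pion state, can therefore be treated separately.
\item For a Poisson number of pions with mean $N$, the two ensembles of events have the affinity $e^{-Nd^2/2}$. The two error probabilities of any test of $\theta$ against $\theta'$ then add up to at least $1-\sqrt N\,d$.
\end{itemize}

Let $\varphi$ be supported in $|\bp-\bP|\le\Delta p$. Put $E=\sqrt{\bP^2+M^2}$ and $v=|\bP|/E$, and define
\begin{equation}
k_*=\frac{M^2-\mu^2}{2M},\qquad e_*=\frac{M^2+\mu^2}{2M},\qquad
\delta_0=\frac{E-\sqrt{\bP^2+\mu^2}}4 .
\end{equation}
Let $P_0=\Gamma_0(\bP)\int d^3p\,|\varphi|^2T_\Gamma$ be the ordinary decay probability. The result is the following.

\medskip\noindent
{\it There is a constant $C$, depending only on $M$, $\mu$ and an upper bound on $|\bP|$, with this property. If $0<\delta\le\delta_0$, and $\Delta p$ and all the neutrino masses are at most $\delta/C$, then for every $T$, $\Gamma$, $f$ and $\varphi$}
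\begin{align}
d\le\sqrt{P_0}\,\Bigl\{&\Bigl(1+\frac{C\delta}M\Bigr)\bar a\,\ell\,|\theta-\theta'|
+\frac{CT}{M^2}\Bigl(\Delta p+\frac\Delta M\Bigr)|\theta-\theta'|\nonumber\\
&+\frac CM|m-m'|\Bigr\}+\sqrt{2\varepsilon(\delta/2)}, \label{main}\\
\bar a^2=\;&\frac1{(M^2-\mu^2)^2}\Bigl[(e_*^2+k_*^2)\frac{\operatorname{artanh}v}{v}-k_*^2\Bigr].\label{abar}
\end{align}
{\it Here $\varepsilon$ is Eq.~(\ref{eps}), maximized over the pion momenta and neutrino masses involved.}

\medskip
The terms have simple meanings. The first is the kinematic shift of the neutrino momentum, seen with the resolution $1/\ell$. The term with $\Delta p$ is the time of flight, and the term with $\Delta$ is the change of the oscillation phase. The term with $|m-m'|$ comes from the spinors and the phase space, and the last term bounds the off-shell states. Although the phase $\omega_\nu T$ is contained in Eq.~(\ref{psi}), no term of that order appears.

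The condition on $\Delta p$ does not restrict the pion if the detector has a finite position resolution. Take a real, even, normalized function $b(\bxi\,)$ supported in $|\bxi\,|\le1/R$. Suppose that $\bX$ is recorded with a random error of density $|\tilde b|^2$, whose root mean square is of order $R$ for a smooth $b$. This is equivalent to a random translation of the pion, which changes its density matrix as
\begin{equation}
\varphi(\bp\,)\varphi^*(\bp\,')\ \longrightarrow\ \int d^3P\;\varphi(\bp\,)\,b(\bp-\bP)\;\varphi^*(\bp\,')\,b(\bp\,'-\bP).
\end{equation}
The right-hand side is a mixture of states with $\Delta p=1/R$. For any pion state of bounded momentum, $d^2$ is thus at most the average over $\bP$ of the square of Eq.~(\ref{main}), with $\Delta p=1/R$.

\subsubsection{Derivation of the bound}

The idea is to compensate a change of mass by giving opposite momenta to the two daughters. The momentum given to the charged lepton is invisible, and that given to the neutrino is almost invisible to a small packet. Below, $C\ge8$ is enlarged as needed.

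{\it Step 1: separation of the off-shell states.} Label the lepton momentum by $\bk=\bP-\bq$. The neutrino then has the momentum $\bk+\bxi$, where $\bxi=\bp-\bP$. Define
\begin{equation}
W_\theta(\bk)=\sqrt{\bk^2+\theta}+\sqrt{(\bP-\bk)^2+\mu^2},\qquad
S_\theta=\{\bk:\ |W_\theta(\bk)-E|\le\delta\}.
\end{equation}
Different $\bq$ add incoherently, so $\mathcal P_\theta=\mathcal P_\theta^{\rm in}+\mathcal P_\theta^{\rm out}$ according to whether $\bk\in S_\theta$. Outside $S_\theta$, each mass eigenstate has $|\Omega|\ge\delta-2\Delta p-m_i\ge\delta/2$. By Eqs.~(\ref{unitarity}), (\ref{planch}) and (\ref{eps}), the accepted weight of $\mathcal P^{\rm out}_\theta$ is at most $\varepsilon(\delta/2)$. Therefore
\begin{equation}
d\le d_{\rm in}+\sqrt{2\varepsilon(\delta/2)}, \label{step1}
\end{equation}
where $d_{\rm in}$ is the distance between $\mathcal P_\theta^{\rm in}$ and $\mathcal P_{\theta'}^{\rm in}$.

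{\it Step 2: a flow that preserves the energy.} The function $W_\theta$ is convex, changes by at most $2|\bk|$ between $0$ and $\bk$, and has $W_\theta(0)=E-4\delta_0+m$. On $S_\theta$ we thus have $|\bk|>\delta_0$, and the relative velocity $\bu=\nabla W_\theta$ does not vanish. The equation
\begin{equation}
\frac{d\bk_\theta}{d\theta}=-\frac{\bu}{2\sqrt{\bk_\theta^2+\theta}\;|\bu|^2} \label{flow}
\end{equation}
defines a smooth flow along which $W_\theta(\bk_\theta)$ is constant. It maps $S_0$ onto $S_\theta$. Parametrize $S_0$ by the variables $W$ and $\bn$ introduced above Eq.~(\ref{rho}). Then $\bk_\theta(W,\bn)$ parametrizes $S_\theta$, with $d^3q=J_\theta\,dW\,d\bn$ and a smooth positive Jacobian $J_\theta$.

In these variables the neutrino wave function of the mass eigenstate $i$, multiplied by $\sqrt{J_\theta}$, is the translate by $\bk_\theta$ of
\begin{equation}
\chi_\theta^i(\bxi\,)=-i\,\varphi(\bP+\bxi\,)\,e^{-iE_pT}\,Y_\theta^i\,G(\Omega_\theta^i),\qquad
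Y_\theta^i=\sqrt{J_\theta}\,A_s(\bk_\theta+\bxi,\bP-\bk_\theta).
\end{equation}
The argument of $G$ is
\begin{equation}
\Omega_\theta^i=W-E_p+\Xi,\qquad
\Xi=\sqrt{(\bk_\theta+\bxi\,)^2+\theta+\Delta_i}-\sqrt{\bk_\theta^2+\theta}.
\end{equation}

{\it Step 3: estimates on the shell.} The variables $W,\bn,\bxi,\theta,m_i$ range over a compact set on which $\bk_\theta+\bxi\ne0$, and $Y/g$ is smooth in all of them. Also $|m_i-m_i'|\le|m-m'|$ and $|\theta-\theta'|\le M|m-m'|$. Hence
\begin{equation}
|Y_\theta^i-Y_{\theta'}^i|\le C\sqrt{\Gamma_0}\,\frac{|m-m'|}M,\qquad
\sum_s|Y_\theta^i|^2\le\frac{\Gamma_0}{8\pi^2}\Bigl(1+\frac{C\delta}M\Bigr). \label{Y}
\end{equation}
The second estimate uses the value at $W=E$, $\bxi=0$ and vanishing neutrino masses. There the decay is isotropic in $\bn$ and $2\pi\rho_1=\Gamma_0$.

The function $\Xi$ is smooth, and it vanishes identically when $\bxi=0$ and $\Delta_i=0$. So do its derivatives in $\theta$ and $W$. This gives
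\begin{equation}
|\partial_\theta\Omega_\theta^i|\le\frac C{M^2}\Bigl(\Delta p+\frac\Delta M\Bigr),\qquad
|\partial_W\Omega_\theta^i-1|\le\min\Bigl(\frac12,\frac{C\delta}M\Bigr). \label{Om}
\end{equation}
By the second inequality, integrals over $W$ can be converted to integrals over $\Omega$ and bounded with Eq.~(\ref{G}).

Let $\|\cdot\|$ be the $L^2$ norm over $\bxi,W,\bn$ and all indices, with the flavor sum done by Eq.~(\ref{unitarity}). Write
\[
Y_\theta G_\theta-Y_{\theta'}G_{\theta'}=(Y_\theta-Y_{\theta'})G_\theta
+Y_{\theta'}\int_{\theta'}^\theta d\vartheta\,G'(\Omega_\vartheta)\,\partial_\vartheta\Omega_\vartheta .
\]
Equations (\ref{G}), (\ref{Y}) and (\ref{Om}) then give
\begin{equation}
\|\chi_\theta-\chi_{\theta'}\|\le C\sqrt{P_0}\Bigl[\frac{|m-m'|}M+\frac T{M^2}\Bigl(\Delta p+\frac\Delta M\Bigr)|\theta-\theta'|\Bigr]. \label{step3}
\end{equation}

{\it Step 4: the momentum given to the neutrino.} It remains to compare the translations by $\bk_\theta$ and $\bk_{\theta'}$. Translating a wave function by $\vec c$ changes $|\mathcal M|$ in the same way as replacing $f$ by $f(\,\cdot+\vec c\,)$. Moreover,
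\[
\|f(\,\cdot+\vec c\,)-f\|=\|(e^{-i\vec c\cdot\vec x}-1)\tilde f\|\le|\vec c\,|\,\ell .
\]
By the triangle inequality, $(\sqrt{\mathcal P^{\rm in}_\theta}-\sqrt{\mathcal P^{\rm in}_{\theta'}})^2$ is at most $\sum_s\int dW\,d\bn\,(|\mathcal M_\theta|-|\mathcal M_{\theta'}|)^2$. Change first the translation and then $\chi$, and use Eq.~(\ref{moyal}) each time. The result is
\begin{equation}
d_{\rm in}\le\ell\,\bigl\|\,|\bk_\theta-\bk_{\theta'}|\,\chi_\theta\bigr\|+\|\chi_\theta-\chi_{\theta'}\| . \label{step4}
\end{equation}

By Eq.~(\ref{flow}), $|\bk_\theta-\bk_{\theta'}|\le(1+C\delta/M)\,a(\bn)\,|\theta-\theta'|$, where $a=1/(2E_k|\bu|)$ is evaluated at $W=E$ and $\theta=0$. Let $\gamma=E/M$, and let $c$ be the cosine of the angle between $\bn$ and $\bP$. Then $E_k=\gamma k_*(1+vc)$, $E_q=\gamma(e_*-vk_*c)$ and $k\cdot q=Mk_*$, so that
\begin{equation}
|E_q\bk-E_k\bq\,|^2=2E_kE_q\,k\cdot q-\mu^2E_k^2=\gamma^2M^2k_*^2(1-v^2c^2).
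\end{equation}
Consequently
\begin{equation}
a(\bn)=\frac{e_*-vk_*c}{(M^2-\mu^2)\sqrt{1-v^2c^2}},
\end{equation}
and the average of $a^2$ over $c$ is Eq.~(\ref{abar}). With Eqs.~(\ref{G}), (\ref{Y}) and (\ref{Om}), the first term of Eq.~(\ref{step4}) is at most $(1+C\delta/M)\sqrt{P_0}\,\bar a\ell\,|\theta-\theta'|$. Combining this with Eqs.~(\ref{step1}) and (\ref{step3}) proves Eq.~(\ref{main}).

\subsubsection{The coefficient $\bar a$ is optimal}

Take a single neutrino, a pion of sharp momentum, a Gaussian packet and $\theta'=0$. Sum over $\bX$, and choose $\kappa_0$ above the largest on-shell momentum. Consider the limit
\begin{equation}
\Gamma=\Gamma_0\to0,\qquad \ell\to\infty,\qquad \ell\,\Gamma\to0,
\end{equation}
with $\Gamma T$ and $y=\theta\ell$ fixed. If $\delta\to0$ slowly enough, the right-hand side of Eq.~(\ref{main}) tends to $\sqrt{P_0}\,\bar a\,y$.

From the measured $\bka$, compute the direction $\bn$ and the variable $z=\ell\,[W_0(\bka)-E]/|\bu|$. By Eq.~(\ref{spectrum}), $\bka=\bk+\vec\zeta$, where each component of $\vec\zeta$ is normal with variance $1/(4\ell^2)$. Since $W_0(\bk)-E=\Omega-\theta/(2E_k)+O(\theta^2)$,
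\begin{equation}
z=\frac{\ell\,\Omega}{|\bu|}-y\,a(\bn)+\ell\,\frac{\vec\zeta\cdot\bu}{|\bu|}+o(1).
\end{equation}
The first term tends to zero in probability, because $\Omega$ is of order $\Gamma$. In the limit, $\bn$ is isotropic with total weight $P_0$, and $z$ is normal with mean $-ya(\bn)$ and variance $1/4$. The Hellinger distance is lower semicontinuous under weak convergence, so
\begin{equation}
\liminf d^2\ge2P_0\bigl\langle1-e^{-y^2a^2/2}\bigr\rangle_{\bn}=P_0\,\bar a^2y^2\,[1+O(y^2)].
\end{equation}
As $y$ can be arbitrarily small, $\bar a$ cannot be replaced by a smaller number at any pion velocity.

\subsection{Neutrino mass from the line shape}

The first term of Eq.~(\ref{main}) reaches the order $\omega_\nu\tau$ only when $\ell$ is comparable with $\tau$. We therefore drop the restriction to small packets and look for the best measurement.

Take one neutrino mass, the muon channel, and a pion of sharp momentum with life-time $\tau=1/\Gamma=1/\Gamma_0$ in the laboratory. Consider the narrow-line limit $\Gamma/M\to0$ with
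\[
x=T/\tau\qquad\text{and}\qquad\theta\tau
\]
fixed. The physical value of $\Gamma/M$ at rest is $2\times10^{-16}$. In this limit the off-shell weight (\ref{eps}) vanishes, and the spinor factor tends to its massless value and is constant across the line. With $\omega=W_0(\bk)-E$, the daughters emitted in the direction $\bn$ have the wave function
\begin{equation}
\Psi_\theta(\omega)=\sqrt{\frac\Gamma{2\pi}}\;G(\omega+\omega_\nu),\qquad \omega_\nu=\frac\theta{2E_k}. \label{line}
\end{equation}
We compute the Fisher information $F$ on $\theta$, per pion, for this limiting family. An unbiased estimate from $N$ pions has an error of at least $(NF)^{-1/2}$. The direction enters only through
\begin{equation}
\Bigl\langle\frac1{E_k^2}\Bigr\rangle_{\bn}=\frac12\int_{-1}^1\frac{dc}{\gamma^2k_*^2(1+vc)^2}=\frac1{k_*^2}. \label{avg}
\end{equation}

Suppose first that only the neutrino is observed. The lepton momentum $\bp-\bk$ records $\bk$, so the density matrix of the neutrino is diagonal in momentum, and it has a single helicity. Every measurement is then a randomized function of a momentum measurement, which is therefore optimal. The mass shifts the density $|\Psi|^2$ by $\omega_\nu$. Appendix C shows that
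\begin{equation}
\int d\omega\,\frac{(\partial_\omega|\Psi|^2)^2}{|\Psi|^2}=2\tau^2\Bigl[1-e^{-x}\Bigl(1+x+\frac{x^2}2\Bigr)\Bigr]. \label{I}
\end{equation}
Multiplying by $\langle(2E_k)^{-2}\rangle$, we find that the maximum over all measurements of the neutrino is
\begin{equation}
F_\nu=\frac{\tau^2}{2k_*^2}\Bigl[1-e^{-x}\Bigl(1+x+\frac{x^2}2\Bigr)\Bigr]. \label{Fnu}
\end{equation}
By Eq.~(\ref{spectrum}), Gaussian packets approach this value as $\ell/\tau\to\infty$.

Suppose next that both daughters are observed, by any measurement that also records $\bn$. The norm of $\Psi_\theta$ does not depend on $\theta$. The largest Fisher information is then the quantum Fisher information of a pure state,
\[
4\bigl(\|\partial_\theta\Psi\|^2-|\langle\Psi,\partial_\theta\Psi\rangle|^2/\|\Psi\|^2\bigr),
\]
and at each $\theta$ some projective measurement attains it \cite{BC}. The Fourier transform of Eq.~(\ref{line}) is $\sqrt\Gamma\,e^{-\Gamma t/2-i\omega_\nu(T-t)}$ on $0\le t\le T$. The information is thus $E_k^{-2}(t_2-t_1^2/t_0)$, where $t_j=\int_0^Tt^j\,\Gamma e^{-\Gamma t}dt$. Evaluating the moments and using Eq.~(\ref{avg}) gives
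\begin{equation}
F_{l\nu}=\frac{\tau^2}{k_*^2}\Bigl[1-e^{-x}-\frac{x^2}{e^x-1}\Bigr]. \label{Fboth}
\end{equation}
The same description of the daughters underlies the quantum limits for spontaneously emitted photons; see, for example, Ref.~\cite{MB}.

The inequality $F_\nu\ge F_{l\nu}/2$ is equivalent to $x/(1-e^{-x})\ge1+x/2$, that is, to $(x/2)\coth(x/2)\ge1$. Hence, at every $T$,
\begin{equation}
\tfrac12F_{l\nu}\le F_\nu\le F_{l\nu}.
\end{equation}
For $T\ll\tau$ both equal $T^3/(12\,\tau k_*^2)$ to leading order, and nothing is gained by observing the charged lepton. For $T\gg\tau$ the ratio tends to $1/2$.

For pions at rest, $k_*=29.79$ MeV and $\Gamma=2.53\times10^{-8}$ eV. The smallest errors on $m^2$, reached for $T\gg\tau$ and large $N$, are
\begin{equation}
\frac{\sqrt2\,k_*\Gamma}{\sqrt N}=\frac{1.07\ \mathrm{eV}^2}{\sqrt N}\quad(\text{neutrino}),\qquad
\frac{k_*\Gamma}{\sqrt N}=\frac{0.75\ \mathrm{eV}^2}{\sqrt N}\quad(\text{both daughters}). \label{errors}
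\end{equation}
This is the ultimate form of the kinematic method used in Ref.~\cite{PSI}.

\subsection{Comparison with LSND}

For LSND, Ref.~\cite{IT} uses $|\bp\,|=400$ MeV and $\sigma=5.3/M^2$. Then $E_p=424$ MeV and $\eta=68$ MeV. With $\kappa_0=1$ GeV, the last term of Eq.~(\ref{electron}) is about $3\times10^{-14}$, and $\varepsilon(1\ \mathrm{MeV})<10^{-13}$ in each channel.

About $4\%$ of these pions decay in the first meter. For any longer flight and any $m\le1$ eV, Eq.~(\ref{electron}) gives
\begin{equation}
\frac{P_e}{1-e^{-\Gamma T}}\le1.3\times10^{-4}.
\end{equation}
The part that escapes helicity suppression contributes less than $10^{-12}$ to this ratio. The corresponding angle-integrated ratio in Ref.~\cite{IT} reaches $0.2$. The LSND excess is thus not a finite-size correction of this amplitude, and the masses inferred from that interpretation have no support. Appendix B locates the step at which the two calculations part.

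Equation (\ref{main}) extends the comparison to position-resolved events with flavor mixing. For the muon channel at this momentum, $\bar a=0.018\ \mathrm{MeV}^{-1}$ and $\delta_0\simeq2.5$ MeV. Compare $m=0.082$ eV with $m'=0$, taking $T=30$ m, $R=1$ cm, $\Delta=2.5\times10^{-3}\ \mathrm{eV}^2$ and $\delta=2$ MeV. Then
\begin{equation}
\bar a\ell\theta\simeq1\times10^{-18},\quad
\frac{T\theta}{M^2}\Bigl(\frac1R+\frac\Delta M\Bigr)\simeq1\times10^{-15},\quad
\frac mM\simeq6\times10^{-10},\quad
\sqrt{2\varepsilon}<5\times10^{-7}.
\end{equation}
We have not evaluated the kinematic constant $C$. It would have to exceed $10^5$ for the bound on $d$ to reach even $10^{-4}$. The bounds (\ref{eps}) and (\ref{electron}) do not involve it.

\section{Summary and future prospects}

The lowest-order probability of detecting the neutrino from a pion decay at a finite time is the plane-wave probability smeared by the momentum distribution of the detecting packet. The finite-size correction is bounded uniformly in time and is regular at zero neutrino mass. Helicity suppression survives up to a boundary term of order $10^{-14}$ at LSND energies.

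The absolute mass enters through the kinematic shift, the time of flight, the oscillation phase and the spinor factors, apart from an off-shell part of negligible weight. Equation (\ref{main}) bounds all of these together for packets of any shape, and its kinematic term is optimal. The frequency $\omega_\nu$ survives as the displacement of a line of width $\Gamma$. Equations (\ref{Fnu}) and (\ref{Fboth}) give all the information that this displacement carries at each $T$.

According to Eq.~(\ref{errors}), a few times $10^4$ ideally measured neutrinos would give an error on $m^2$ equal to $(0.08\ \mathrm{eV})^2$. This is a limit of principle and not a practical proposal. The detector would have to be coherent over the length $\tau\simeq7.8$ m, the pion momentum would have to be defined to better than $\Gamma$, and the pion and muon masses would have to be known to about $\Gamma/\sqrt N$. Radiative corrections and interactions of the pion with matter have not been included. The derivation of Eq.~(\ref{main}) uses only smooth two-body kinematics and the tail bound (\ref{eps}), so it applies equally to $K\to l\nu$. Three-body decays near their end point, where the neutrino is slow and Step 2 fails, need a separate treatment.

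\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\section{The constant term in the golden rule}

Let $P_1=\int\rho_1|G|^2dW$. Since $|G|^2$ is even, Eq.~(\ref{G}) gives
\begin{align}
P_1-2\pi\rho_1(E_p)T_\Gamma&=\int_0^\infty H(\Omega)\,|G(\Omega)|^2d\Omega,\\
H(\Omega)&=\rho_1(E_p+\Omega)+\rho_1(E_p-\Omega)-2\rho_1(E_p).\nonumber
\end{align}
Here $2\pi\rho_1(E_p)$ is the golden-rule rate for the mass $m$. The function $H$ is bounded by Eq.~(\ref{rhomax}) and is $O(\Omega^2)$ near zero, both uniformly for small $m$. The modulus of the correction is therefore at most $4\int_0^\infty|H|\,\Omega^{-2}d\Omega$. This number is independent of $T$, $\Gamma$ and the packet, and it is bounded as $m\to0$.

For $\Gamma=0$ we have $|G|^2=2(1-\cos\Omega T)/\Omega^2$. The Riemann--Lebesgue lemma and an integration by parts show that, as $T\to\infty$, the correction tends to
\begin{equation}
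P^{(d)}=2\int_0^\infty\frac{H}{\Omega^2}\,d\Omega=2\,\mathrm{PV}\!\int\frac{\rho_1'(W)}{W-E_p}\,dW .
\end{equation}
For a pion at rest $\rho_2=0$, so this is the whole correction. With $m=0$, $\rho_1=g^2M\mu^2(1-\mu^2/W^2)^2/(16\pi^2)$. Substituting $u=\mu/W$ and $r=\mu/M$ gives
\begin{align}
P^{(d)}&=\frac{g^2\mu^2}{2\pi^2}\,\mathrm{PV}\!\int_0^1\frac{u^2-u^4}{r-u}\,du\nonumber\\
&=\frac{g^2\mu^2}{2\pi^2}\Bigl[r^2(1-r^2)\ln\frac r{1-r}+r^3+\frac{r^2}2-\frac{2r}3-\frac14\Bigr].
\end{align}
The value is $3.0\times10^{-16}$ for the muon and $-7\times10^{-21}$ for the electron. The constant term exists, but it need not be positive.

\section{The light-cone expansion}

This appendix explains the disagreement with Ref.~\cite{IT} and is not used in the derivations above.

The correlation function of that paper is a differential operator acting on
\begin{equation}
\int\frac{d^3q}{2E_q}\,e^{i(q-p)\cdot x}=e^{-ip\cdot x}\int\frac{d^3q}{2E_q}\,e^{iq\cdot x},
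\end{equation}
where $x$ is the separation of the two vertices. Its singularity on the light cone is that of a free field multiplied by $e^{-ip\cdot x}$. In Ref.~\cite{IT} the variable $Q=q-p$ is introduced, and the mass-shell function $\delta(Q^2+2p\cdot Q+\tilde m^2)$, with $\tilde m^2=M^2-\mu^2$, is expanded in $p\cdot Q$. The term $\delta(x^2)$ is taken from the zeroth order, and the higher orders are counted as less singular. The first order, however, is
\begin{equation}
2p\cdot Q\;\delta'(Q^2+\tilde m^2)=p\cdot\partial_Q\,\delta(Q^2+\tilde m^2).
\end{equation}
Apart from a surface term at $Q^0=0$, its Fourier transform is $-ip\cdot x$ times that of the zeroth order. It is equally singular, and it is the first term in the expansion of $e^{-ip\cdot x}$. Along the path of the neutrino, $p\cdot x=(p\cdot k/E_k)\,x^0$, which is of order $10^{14}$ for $x^0=1$ m. When this factor is kept, the slow phase $\omega_\nu x^0$ is replaced by $(\omega_\nu-p\cdot k/E_k)\,x^0$, which oscillates on a microscopic scale.

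\section{The Fisher information of the line}

Put $\lambda=\Gamma/2$, $z=e^{-\lambda T}$ and $D=1+z^2-2z\cos\omega T$. Up to a shift of $\omega$, $|\Psi|^2=(\Gamma/2\pi)\,D/(\omega^2+\lambda^2)$. The left-hand side of Eq.~(\ref{I}) is $(\Gamma/2\pi)(I_1+I_2+I_3)$, where
\begin{equation}
I_1=\int\frac{D'^2\,d\omega}{D\,(\omega^2+\lambda^2)},\quad
I_2=-4\int\frac{\omega D'\,d\omega}{(\omega^2+\lambda^2)^2},\quad
I_3=4\int\frac{\omega^2D\,d\omega}{(\omega^2+\lambda^2)^3}.
\end{equation}
Since $\int e^{in\omega T}d\omega/(\omega^2+\lambda^2)=\pi z^{|n|}/\lambda$, the Lorentzian weight acts on a periodic function of $\phi=\omega T$ as $\pi/\lambda$ times the Poisson kernel $(1-z^2)/D$. Using $\sin\phi/D=\sum_{n\ge1}z^{n-1}\sin n\phi$, we obtain
\begin{equation}
I_1=\frac{4\pi z^2T^2(1-z^2)}\lambda\int_0^{2\pi}\frac{d\phi}{2\pi}\frac{\sin^2\phi}{D^2}=\frac{2\pi z^2T^2}\lambda .
\end{equation}
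The other two follow from the residue integrals
\begin{equation}
\int\frac{\omega\sin\omega T\,d\omega}{(\omega^2+\lambda^2)^2}=\frac{\pi Tz}{2\lambda},\qquad
\int\frac{\omega^2\cos\omega T\,d\omega}{(\omega^2+\lambda^2)^3}=\frac{\pi z}{8\lambda^3}(1+\lambda T-\lambda^2T^2),
\end{equation}
which give
\begin{equation}
I_2=-\frac{4\pi z^2T^2}\lambda,\qquad
I_3=\frac\pi{2\lambda^3}\bigl[1-z^2-2z^2\lambda T+2z^2\lambda^2T^2\bigr].
\end{equation}
The sum is $(\pi/2\lambda^3)[1-z^2(1+2\lambda T+2\lambda^2T^2)]$. With $z^2=e^{-x}$ and $2\lambda T=x$, this is Eq.~(\ref{I}).

\end{document}
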